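\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\prob}{\mathbb P}
\newcommand{\me}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bul}{\par\smallskip\noindent$\bullet$ }
\renewcommand{\refname}{Bibliography}

\begin{document}

\title[Large deviations and condensation for Galton-Watson trees]
{Large deviations and condensation for conditioned multitype Galton-Watson trees}
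\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a large deviation principle for the empirical subtree measure of a
multitype Galton-Watson tree conditioned on its size, with no moment or
criticality assumption. Dembo, M\"orters and Sheffield obtained such a
principle for critical, irreducible trees with bounded offspring numbers. In
general their specific relative entropy must be supplemented by two explicit
terms, which account for condensation at vertices of large degree. These terms
can be dispensed with exactly when all exponential moments are finite. We also
treat a large class of reducible trees, including all those with bounded
offspring numbers. For these the principle holds along arithmetic progressions
of sizes, with a rate function that need not be convex.
\end{abstract}

\maketitle

\noindent{\it Keywords:} Multitype Galton-Watson tree, tree-indexed Markov
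chain, fringe subtree, condensation, specific relative entropy, process level
large deviations, reducible kernel.

\section{Introduction}

The empirical measure of a field on a large box in $\mathbb Z^d$ is almost
shift-invariant, and this property passes to the limit. A large deviation
principle therefore only has to assign a cost to shift-invariant measures.
Dembo, M\"orters and Sheffield \cite{DMS} found a similar picture for a critical
multitype Galton-Watson tree conditioned to have $n$ vertices. They proved a
large deviation principle for the \emph{empirical subtree measure}, the law of
the subtree below a uniformly chosen vertex, assuming irreducibility and bounded
offspring numbers. For empirical measures that record only one generation they
allowed weakly irreducible offspring laws with all exponential moments finite.

These hypotheses exclude some familiar random trees. The uniform labelled tree
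has Poisson offspring numbers, which are unbounded. The uniform planar tree has
geometric offspring numbers, which violate even the moment condition. In the
second case the picture itself changes. At finite exponential cost, a positive
fraction of the vertices can be children of a few vertices of very large degree.
This is known as \emph{condensation}, and for heavy-tailed laws it can even be
typical \cite{JS,Ja}. The children are visible in the limit while their parents
are not, so shift-invariance is lost. Which measures can then arise? What does
the condensate cost? How is the entropy divided between the subtrees hanging
from it and the rest of the tree?

We answer these questions for finite type spaces, without any assumption on
moments or criticality. Shift-invariance is replaced by an inequality. A measure
satisfying this inequality splits into a shift-invariant part and a part
generated by a \emph{defect measure}, which describes the subtrees attached to
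the condensate. Up to a normalising constant, the rate function is the sum of
the specific relative entropy of the invariant part, the ordinary relative
entropy of the defect measure, and a cost for the condensate. The last term
depends only on the set where the offspring generating functions converge.
Irreducibility can be dropped as well, provided that large families can be
repeated within the tree. This condition is empty for bounded offspring numbers,
and we show that it cannot simply be omitted.

The closest work after \cite{DMS} that we know is that of Doku-Amponsah
\cite{DA}. It states one-generation principles for critical, weakly irreducible
laws with finite second moment, and it introduces the one-generation form of our
inequality. It remarks that a process level principle could be developed from
these. However, the rate function stated there for the offspring measure has no
term for the condensate, and an example in Section~\ref{s-results} shows that
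such a term is needed already for the uniform planar tree. Related principles
concern degree frequencies in trees of bounded degree \cite{BH} and
neighbourhood measures of sparse random graphs \cite{BC}. The typical behaviour
of the subtree measure was studied by Aldous \cite{Al} and Janson \cite{Ja}.
Under suitable conditions a noncritical multitype law can be tilted to a
critical one \cite{PT}, but with heavy tails this may be impossible even for one
type \cite{Ja}.

The proof in \cite{DMS} changes measure to another critical tree, and reaches
the process level by treating the first $k$ generations as a finite type.
Neither step is available here. We obtain an abstract rate function by the
subadditive method of Ruelle and Lanford, see \cite{La} and
\cite[Chapter~6]{DZ}, and identify it by convex duality. To apply the method we
cut trees into loops and reassemble them, as in the proof of Parikh's theorem on
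context-free languages \cite{Pa}. Daures \cite{Da} uses a similar slicing and
stitching of paths for reducible Markov chains, where nonconvex rate functions
were observed by Dinwoodie \cite{Di}. The main new work is the identification of
the rate function in the presence of condensation.

Section~\ref{s-results} states the results, first for pair and offspring
measures and then for subtree measures. Section~\ref{s-proofs} contains the
proofs.

\section{Statement of the results}\label{s-results}

All trees are rooted and planar, every vertex has finitely many children, and
vertices carry types from a finite set $\cX$. The root is denoted by $\rho$. We
write $X$ for a random typed tree, $T$ for the underlying tree, and $|T|$ for
its number of vertices. We always assume that
$$\cN=\{n:\prob\{|T|=n\}>0\}$$
is infinite, and conditional limits are taken along $\cN$. Spaces of probability
measures carry the weak topology, and $\ip f\mu$ is the integral of $f$ against
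$\mu$. For finite measures of equal mass, $H(\mu\,\|\,\nu)$ is
$\ip{\log\frac{d\mu}{d\nu}}\mu$ if $\mu\ll\nu$, and $\infty$ otherwise. We set
$H(0\,\|\,0)=0$ and $0\cdot\infty=0$.

Suppose first that $T$ is a Galton-Watson tree with offspring law $p$. Given
$T$, let $X$ be a Markov chain indexed by $T$: the children of a vertex of type
$a$ receive independent types with law $Q\{\cdot\,|\,a\}$. The \emph{empirical
pair measure} $L_X(a,b)$ is the proportion of edges that lead from a parent of
type $a$ to a child of type $b$. Put
$$\varphi_p(\theta)=\log\sum_{j\ge0}p(j)e^{\theta j},\qquad
I_p(t)=\sup_{\theta\in\R}\{\theta t-\varphi_p(\theta)\},$$
and let $R\in[1,\infty]$ be the radius of convergence of $\sum_jp(j)z^j$.

\begin{theorem}\label{pair}
Let $0<p(0)<1-p(1)$, let $Q$ be irreducible, and let the initial law be
arbitrary. Conditioned on $\{|T|=n\}$, the measure $L_X$ satisfies a large
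deviation principle with speed $n$ and the convex, good rate function
\begin{equation}\label{Idef}
I(\omega)=H(\omega\,\|\,\omega_1\otimes Q)
+\sum_{a\in\cX}\omega_2(a)\,I_p\Big(\frac{\omega_1(a)}{\omega_2(a)}\Big)-I_p(1).
\end{equation}
Here $\omega_1,\omega_2$ are the marginals of $\omega$, and a summand with
$\omega_2(a)=0$ is read as $\omega_1(a)\log R$.
\end{theorem}

\noindent{\bf Remark:} For critical $p$ with $R=\infty$ this is
\cite[Theorem~2.1]{DMS}. If $R<\infty$, the constraint $\omega_1\ll\omega_2$ of
that theorem disappears, because a type of vanishing frequency can be the parent
type of a positive fraction of the edges.

\medskip
We turn to multitype trees. Let $\cX^*=\bigcup_{j\ge0}\{j\}\times\cX^j$, and for
$c\in\cX^*$ let $m(c)=(m(a,c))_{a\in\cX}$ count the occurrences of each type in
$c$. For a vertex $v$ of a typed tree $x$, we write $x(v)$ for its type, $N(v)$
for its number of children, $C(v)\in\cX^*$ for the number and ordered types of
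its children, and $x^v$ for the subtree formed by $v$ and its descendants. In a
multitype Galton-Watson tree the root type has a law $\beta$, and each vertex of
type $a$ independently chooses $C(v)$ according to a probability kernel
$\Q\{\cdot\,|\,a\}$. We write $\prob_a$ for the law with root type $a$, and
$\prob_d=\sum_ad(a)\prob_a$ for $d\in[0,\infty)^\cX$.

The \emph{weight} of a finite tree is $w(x)=\prod_v\Q\{C(v)\,|\,x(v)\}$. A
finite tree is \emph{admissible} if $w(x)>0$, and \emph{possible} if also
$\beta(x(\rho))>0$. Suppose that the root and a second vertex $u$ of an
admissible tree $x$ both have type $a$. Removing $x^u$ leaves a \emph{loop at
$a$}, with a \emph{hole} of type $a$ in the position of $u$. The remaining
vertices keep their values $C(v)$, and the size and weight of the loop are
computed from these vertices.

Call the Galton-Watson tree \emph{recurrent} if the following holds whenever $a$
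is the root type of infinitely many possible trees: every type, and all but
finitely many pairs $(b,c)$ with $\Q\{c\,|\,b\}>0$, occur at a vertex of some
loop at $a$. This depends only on the supports of $\beta$ and $\Q$. By
Lemma~\ref{suff} it holds for all irreducible trees in which every type can die
out, and for all weakly irreducible critical trees in the sense of \cite{DMS}.

For $\lambda\in\R^\cX$ and $d\in[0,\infty)^\cX$ define
\begin{equation}\label{defs}
\begin{aligned}
\varphi_a(\lambda)&=\log\sum_{c\in\cX^*}\Q\{c\,|\,a\}e^{\lambda\cdot m(c)},&
D&=\{\lambda:\varphi_a(\lambda)<\infty\text{ for all }a\in\cX\},\\
\sigma(d)&=\sup_{\lambda\in D}\lambda\cdot d,&
\kappa&=\sup_{\lambda\in D}\min_{a\in\cX}\{\lambda(a)-\varphi_a(\lambda)\}.
\end{aligned}
\end{equation}
The \emph{empirical offspring measure} is
$M_X=|T|^{-1}\sum_v\delta_{(X(v),C(v))}$. For a probability measure $\nu$ on
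$\cX\times\cX^*$ with first marginal $\nu_1$, put
$$d_\nu(a)=\nu_1(a)-\sum_{b,c}m(a,c)\,\nu(b,c).$$

\begin{theorem}\label{offspring}
Let $X$ be a recurrent multitype Galton-Watson tree. Then $\kappa<\infty$ and
$n^{-1}\log\prob\{|T|=n\}\to-\kappa$ along $\cN$. Conditioned on $\{|T|=n\}$,
the measure $M_X$ satisfies a large deviation principle with speed $n$ and the
convex, good rate function
$$J(\nu)=\begin{cases}
H(\nu\,\|\,\nu_1\otimes\Q)+\sigma(d_\nu)-\kappa&\text{if }d_\nu(a)\ge0\text{ for all }a,\\
\infty&\text{otherwise.}\end{cases}$$
\end{theorem}

\noindent{\bf Examples:}
\bul In the critical case $\kappa=0$. Indeed, $\lambda=0$ gives $\kappa\ge0$.
If the probability vector $\alpha$ is fixed by the mean matrix
$A(a,b)=\sum_cm(a,c)\Q\{c\,|\,b\}$, then Jensen's inequality gives
$\sum_a\alpha(a)\varphi_a(\lambda)\ge\lambda\cdot\alpha$, so $\kappa\le0$. If
also all exponential moments are finite, then $\sigma(d)=\infty$ for $d\ne0$,
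and we recover \cite[Theorem~2.2]{DMS}. That theorem uses a finer topology, in
which the mean offspring numbers are continuous. On $\{\nu:\ip N\nu\le1\}$ the
two topologies have the same neighbourhoods at every $\nu$ with $d_\nu=0$, by
Scheff\'e's lemma, so this makes no difference.

\bul Take one type and $p(j)=2^{-j-1}$, so that the conditioned tree is uniform
among the $4^{n+o(n)}$ planar trees of size $n$. Let $\nu$ be the point mass at
``no children''. Then $H(\nu\,\|\,p)=\log2$ and $\sigma(d_\nu)=\log2$, so
$J(\nu)=\log4$. A direct count confirms this. A tree is determined by its
sequence of offspring numbers, so at most $\sum_{j\le\eps n}\binom nj^2$ trees
have at most $\eps n$ vertices that are not leaves. The formula stated in
\cite[Corollary~2.2]{DA} gives $\log2$ at this point.\hfill$\diamond$

\medskip
Our main result concerns the process level. Let $\bar\cX$ be the set of all
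finite or infinite typed trees, let $\cX(k)$ be the countable discrete set of
those of height at most $k$, and let $\pi_k$ delete all generations after the
$k$th. With the topology generated by the maps $\pi_k$, the space $\bar\cX$ is
Polish. The \emph{empirical subtree measure} $T_X=|T|^{-1}\sum_v\delta_{X^v}$
belongs to the space $\cM(\bar\cX)$ of probability measures on $\bar\cX$.

Let $v_1,\dots,v_N$ denote the children of the root. The \emph{shift} of a
finite measure $\mu$ on $\bar\cX$ is
$$S\mu(\Gamma)=\int\sum_{l=1}^N\one\{x^{v_l}\in\Gamma\}\,\mu(dx).$$
We call $\mu$ \emph{shift-invariant} if $S\mu=\mu$, and \emph{subinvariant} if
$S\mu\le\mu$. For subinvariant $\mu$ put
$$\partial\mu=\mu-S\mu,\qquad d_\mu(a)=\partial\mu\{x(\rho)=a\},\qquad
\mu_\infty=\lim_{j\to\infty}S^j\mu.$$
The limit is decreasing. Telescoping gives the analogue of the Riesz
decomposition of potential theory,
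\begin{equation}\label{riesz}
\mu=\mu_\infty+\sum_{j\ge0}S^j\partial\mu,
\end{equation}
and applying $S$ to this identity shows that $\mu_\infty$ is shift-invariant.

For $k\ge1$, let $\mu\circ\pi_{k-1}^{-1}\otimes\Q$ be the measure on $\cX(k)$
obtained from $\mu\circ\pi_{k-1}^{-1}$ by letting the vertices of generation
$k-1$ reproduce independently according to $\Q$. Define
$$h_k(\mu)=H\big(\mu\circ\pi_k^{-1}\,\big\|\,\mu\circ\pi_{k-1}^{-1}\otimes\Q\big).$$
The \emph{specific relative entropy} of a shift-invariant finite measure is
$h(\mu)=\sup_kh_k(\mu)$. For probability measures and bounded offspring numbers
this is the rate function of \cite[Theorem~2.3]{DMS}, which is written there in
terms of backward trees; see \cite[Corollary~3.9 and Lemma~3.10]{DMS}.

\begin{theorem}\label{process}
Let $X$ be a recurrent multitype Galton-Watson tree. Conditioned on
$\{|T|=n\}$, the measure $T_X$ satisfies a large deviation principle in
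$\cM(\bar\cX)$ with speed $n$ and the convex, good rate function
$$K(\mu)=\begin{cases}
h(\mu_\infty)+H(\partial\mu\,\|\,\prob_{d_\mu})+\sigma(d_\mu)-\kappa
&\text{if $\mu$ is subinvariant,}\\
\infty&\text{otherwise.}\end{cases}$$
\end{theorem}

This determines exactly how far the form of the rate function in \cite{DMS}
extends.

\begin{cor}\label{sharp}
In Theorem~\ref{process}, $K=h-\kappa$ on the shift-invariant measures. The
function $K$ is infinite on all other measures if and only if all exponential
moments of the offspring numbers are finite.
\end{cor}

\noindent{\bf Examples:} Take one type, so that $\sigma(d)=d\log R$ and
$\kappa=I_p(1)$.
\bul Attach many copies of a finite tree $x$ to a single vertex. The limiting
subtree measure $\mu=T_x$ has $\mu_\infty=0$ and $\partial\mu=\delta_x/|x|$. Its
rate is $(\log R-\log w(x))/|x|-I_p(1)$.

\bul If $p$ has mean $\bar p<1$ and $R=1$, then the law $\prob$ of the
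unconditioned tree satisfies $S\prob=\bar p\,\prob$ and $K(\prob)=0$. Thus $K$
can vanish at a measure that is not shift-invariant, in agreement with the law
of large numbers in \cite{Ja}.\hfill$\diamond$

\medskip
Finally we drop recurrence. Call the Galton-Watson tree \emph{tame} if there is
an $N_0$ such that, in every possible tree $x$, each pair $(x(v),C(v))$ with
$N(v)>N_0$ occurs in a loop at some type present in $x$. Recurrent trees are
tame, and so are all trees with bounded offspring numbers.

The \emph{range} of a possible tree $x$ is the set of types that occur in $x$ or
in a loop at a type present in $x$. For $B\subset\cX$, let $\cN_B$ be the set of
sizes of possible trees with range $B$. Define $\varphi^B_a$, $D_B$, $\sigma_B$
and $\kappa_B$ by replacing $\cX$ with $B$ and $\cX^*$ with $B^*$ in
\eqref{defs}, without renormalising $\Q$. Let $\cS_B$ be the set of subinvariant
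$\mu\in\cM(\bar\cX)$ with $\mu\{x(\rho)\in B\}=1$, and put
$$K_B(\mu)=\begin{cases}
h(\mu_\infty)+H(\partial\mu\,\|\,\prob_{d_\mu})+\sigma_B(d_\mu)&\text{if }\mu\in\cS_B,\\
\infty&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{reducible}
Let $X$ be a tame multitype Galton-Watson tree. There is a $q\ge1$ such that
each $\cN_B$ is, up to a finite set, a union of residue classes modulo $q$. Fix
a class $r$ that contains infinitely many elements of $\cN$, and let $\cB_r$ be
the collection of those $B$ for which $\cN_B$ contains all large $n\equiv r$.
Conditioned on $\{|T|=n\}$, as $n\to\infty$ with $n\equiv r$, the measure $T_X$
satisfies a large deviation principle in $\cM(\bar\cX)$ with speed $n$ and the
good rate function
$$\min_{B\in\cB_r}K_B(\mu)-\min_{B\in\cB_r}\kappa_B.$$
\end{theorem}

\noindent{\bf Examples:}
\bul Let the root have type $1$ or $2$. Let type $1$ have zero or two children
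of type $1$, and let type $2$ have zero or three children of type $2$. Modulo
$6$ we have $\cB_3=\{\{1\}\}$, $\cB_4=\{\{2\}\}$ and $\cB_1=\{\{1\},\{2\}\}$. So
the rate function depends on $r$, and for $r=1$ it is not convex.

\bul Tameness cannot be omitted. Choose a set $E$ of positive integers such that
both $E$ and its complement contain arbitrarily long intervals. Let the root, of
type $0$, have a Poisson number $N$ of children, all of type $1$ if $N\in E$ and
all of type $2$ otherwise. Let types $1$ and $2$ be childless. Given $|T|=n$,
the measure $T_X$ is deterministic and has two limit points along every
arithmetic progression. Hence no large deviation principle holds along any of
them.\hfill$\diamond$

\medskip
We prove Theorem~\ref{reducible} first. Section~\ref{s-sizes} describes the sets
$\cN_B$ and cuts trees into loops. Section~\ref{s-exist} reassembles the loops
to obtain large deviation bounds with an abstract convex rate function $I_B$.
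Sections~\ref{s-upper} and~\ref{s-lower} make these bounds explicit, and
Section~\ref{s-process} completes the identification $I_B=K_B$. The
one-generation results follow by contraction in Section~\ref{s-contract}.

\section{Proof of the large deviation principles}\label{s-proofs}

A function on $\bar\cX$ is \emph{local of depth $k$} if it is bounded and
depends only on $\pi_kx$. We write $\|\cdot\|$ for the supremum norm. The
cylinder sets $\{\pi_kx=z\}$ form a countable base of clopen sets, any two of
which are nested or disjoint. Hence the integrals of local functions generate
the weak topology on $\cM(\bar\cX)$.

\subsection{On loops and the possible sizes of the tree}\label{s-sizes}

We first verify recurrence in the two cases mentioned above. The tree is
\emph{irreducible} if every type has descendants of every type with positive
probability. In a \emph{weakly irreducible critical} tree as in \cite{DMS}, the
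types split into sets $\cX_r$ and $\cX_t$ with the following properties. A type
in $\cX_r$ can have descendants of every type. A type in $\cX_t$ has boundedly
many descendants, all in $\cX_t$. The restriction $A_r$ of the mean matrix to
$\cX_r$ is irreducible with spectral radius one.

\begin{lemma}\label{suff}
The tree is recurrent if it is irreducible and every type is the root type of an
admissible tree, or if it is weakly irreducible and critical.
\end{lemma}

\begin{proof}
In the first case let $\Q\{c\,|\,b\}>0$ with $c$ nonempty. Every $b$ has such a
$c$. Follow a line of descent from $a$ to $b$, use the offspring $c$, and follow
a line of descent from the first child back to $a$. Completing all other
branches by admissible trees gives a loop at $a$ containing $(b,c)$.

In the second case let $E\subset\cX_r$ be the set of types that are not root
types of admissible trees. Since $\cN$ is infinite, $E\ne\cX_r$. A vertex with
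type in $E$ almost surely has a child with type in $E$. So if $E\ne\emptyset$,
the restriction of $A_r$ to $E$ has spectral radius at least one. This is
impossible for a proper principal submatrix of $A_r$, and thus $E=\emptyset$. In
particular, some type in $\cX_r$ can have no child in $\cX_r$. Then some type in
$\cX_r$ can have two children in $\cX_r$, since otherwise all column sums of
$A_r$ would be at most one, and one of them smaller. From $a\in\cX_r$ we can
reach such a pair of children, return from one of them to $a$, and pass from the
other to any given pair $(b,c)$ with $\Q\{c\,|\,b\}>0$.
\end{proof}

From now until Lemma~\ref{ident}, the tree is tame and $B$ is a fixed set with
$\cN_B$ infinite. Let $\cT_B$ be the set of finite trees with all types in $B$.
A \emph{$B$-loop} is a loop at a type in $B$. A possible tree is \emph{full} if
its set of types is exactly $B$. To \emph{insert} a loop at $a$ above a vertex
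$v$ of type $a$ in a tree $x$ means to replace $x^v$ by the loop and to put
$x^v$ into its hole. Sizes add, weights multiply, and the root type is
unchanged.

\begin{lemma}\label{sizes}
{\rm(a)} All types in a $B$-loop belong to $B$.

{\rm(b)} Each $a\in B$ is the root type of an admissible tree in $\cT_B$. In
every admissible $x\in\cT_B$, each pair $(x(v),C(v))$ with $N(v)>N_0$ occurs in
a $B$-loop.

{\rm(c)} There are $B$-loops. Let $q_B$ be the greatest common divisor of their
sizes. There is an $n_0$ such that every $n\ge n_0$ that is congruent modulo
$q_B$ to an element of $\cN_B$ is the size of a full tree, and belongs to
$\cN_B$.
\end{lemma}

\begin{proof}
Let $y$ be any possible tree with range $B$. A type $b\in B$ occurs in $y$ or in
a loop at a type $a$ of $y$. In the second case, inserting a loop at $b$ into
that loop gives another loop at $a$. This proves (a), and shows that full trees
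have range $B$. By inserting $B$-loops into $y$ we obtain a full tree $y'$.

The subtrees of $y'$ give the first part of (b). For the second part, substitute
$x$ for a subtree of $y'$ with the same root type, and apply tameness to the
resulting possible tree.

If there were no $B$-loop, admissible trees in $\cT_B$ would have height less
than $|B|$ and offspring numbers at most $N_0$, so $\cN_B$ would be finite.
Every large multiple of $q_B$ is a sum of sizes of $B$-loops, and all these
loops can be inserted into $y'$. Since $|y'|\equiv|y|$ modulo $q_B$ and there
are finitely many residue classes, (c) follows.
\end{proof}

The next lemma converts a tree into boundedly many loops at bounded cost.

\begin{lemma}\label{cut}
There is a constant $C_0$ such that every admissible $x\in\cT_B$ can be assigned
a list $(\ell_1,\dots,\ell_t)$ of $t\le C_0$ $B$-loops with the following
properties.
\begin{itemize}
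\item[(a)] $\prod_iw(\ell_i)\ge w(x)/C_0$, and at most $C_0$ trees have the same
list.
\item[(b)] If the loops appear as disjoint parts of a tree $y$, and $f$ is local
of depth $k$, then
$$\Big|\sum_{i=1}^t\sum_{v\in\ell_i}f(y^v)-\sum_{v\in x}f(x^v)\Big|
\le C_0(k+1)\|f\|.$$
In particular, the total size of the loops differs from $|x|$ by at most $C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Define a \emph{context from $a$ to $b$} like a loop, but with root type $a$ and
a hole of type $b$. For $a=b$ we allow the empty context. Write $a\to b$ if such
a context exists. This relation is reflexive and transitive. Say that $a$ and
$b$ are in the same class if $a\to b\to a$, and fix one context from $b$ to $a$
for each such pair.

We process vertices of $x$ recursively, starting with the root. To process $v$,
start at $v$ and move to the leftmost child whose type is in the class of
$x(v)$, for as long as there is such a child. Let $u$ be the last vertex
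reached.
\begin{enumerate}
\item If $u\ne v$, call $x^v$ with $x^u$ removed a \emph{piece}. Fill its hole
with the fixed context from $x(u)$ to $x(v)$, and add the resulting loop to the
list.
\item If $N(u)\le N_0$, discard $u$ and process its children from left to right.
\item If $N(u)>N_0$, call $x^u$ a \emph{piece}. By Lemma~\ref{sizes}(b), the
pair $(x(u),C(u))$ occurs at a vertex of some $B$-loop. That vertex is not an
ancestor of the hole, since otherwise $C(u)$ would contain a type in the class
of $x(u)$. So there is a $B$-loop with a vertex of type $x(u)$ that is not an
ancestor of the hole. Fix one such loop and vertex, depending only on the type
$x(u)$. Replace the subtree at that vertex by $x^u$, and add the resulting loop
to the list.
\end{enumerate}
In step (2) the children belong to strictly lower classes. The recursion
therefore has at most $|B|$ levels and branches at most $N_0$ ways. Hence the
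numbers of pieces, of discarded vertices and of added vertices are bounded.

Discarding vertices cannot decrease the weight, and the added parts come from a
fixed finite collection with positive weights. For each processed vertex, record
$x(v)$, $x(u)$, which steps applied, and in step (2) also $C(u)$. There are
boundedly many records, and the list and the record together determine $x$. This
proves (a).

If $v$ belongs to a piece, then $\pi_kx^v=\pi_ky^v$ unless $v$ is one of the $k$
nearest ancestors of the hole of that piece. This proves (b).
\end{proof}

\subsection{Existence of a convex rate function}\label{s-exist}

For $x\in\cT_B$ we have $T_x-ST_x=\delta_x/|x|$, so $T_x\in\cS_B$. If
$\mu\in\cS_B$, then $S^j\mu\le\mu$ for all $j$. Hence $\mu$-almost surely all
types lie in $B$, and each generation has mean size at most one. Thus
\begin{equation}\label{mean}
\int|\pi_kx|\,\mu(dx)\le k+1.
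\end{equation}
This deterministic bound takes the place of a moment assumption.

\begin{lemma}\label{compact}
The set $\cS_B$ is compact.
\end{lemma}

\begin{proof}
For any sequence $(r_k)$, the set $\{x:|\pi_kx|\le r_k\text{ for all }k\}$ is
compact. So $\cS_B$ is tight, by \eqref{mean} and Markov's inequality. For local
$f\ge0$ the function $\sum_lf(x^{v_l})$ is continuous and nonnegative, so
$\mu\mapsto\ip f{S\mu}$ is lower semicontinuous. The inequalities
$\ip f{S\mu}\le\ip f\mu$ therefore pass to weak limits. By the monotone class
theorem they imply $S\mu\le\mu$. The condition on the root type is closed as
well.
\end{proof}

For a Borel set $\Gamma\subset\cM(\bar\cX)$ put
$$P^B_n(\Gamma)=\prob\{X\in\cT_B,\ |T|=n,\ T_X\in\Gamma\},\qquad
W^B_n(\Gamma)=\sum_{x\in\cT_B,\ |x|=n,\ T_x\in\Gamma}w(x).$$
Then $P_n^B\le W^B_n\le|B|$. With $O$ ranging over the open neighbourhoods of
$\mu$, let
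$$\underline s(\mu)=\inf_O\liminf_{n\to\infty,\ n\in\cN_B}\frac1n\log P^B_n(O),
\qquad\overline s(\mu)=\inf_O\limsup_{n\to\infty}\frac1n\log W^B_n(O).$$
Clearly $\underline s\le\overline s\le0$, and $\overline s$ is upper
semicontinuous.

\begin{lemma}\label{glue}
For all $\mu^1,\mu^2\in\cM(\bar\cX)$,
$$\underline s\Big(\frac{\mu^1+\mu^2}2\Big)\ge
\frac{\overline s(\mu^1)+\overline s(\mu^2)}2.$$
\end{lemma}

\begin{proof}
Assume that the right side is finite. Fix $\eps>0$ and a finite set $F$ of local
functions, and let $O(\mu,\eps)$ be the set of $\nu$ with
$|\ip f\nu-\ip f\mu|<\eps$ for all $f\in F$. For $i=1,2$ there are arbitrarily
large $n_i$ with
$$W^B_{n_i}(O(\mu^i,\eps))\ge e^{n_i(\overline s(\mu^i)-\eps)}.$$
Apply Lemma~\ref{cut} to the admissible trees counted here. The \emph{pattern}
of a list records, for each of its loops, the root type, the size, and the rank
of the hole in depth-first order. The number of patterns is at most polynomial
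in $n_i$. Hence, if we fix $n_i$ large enough, there is a set $\cL_i$ of lists
with a common pattern, of total size $s_i>0$, such that
\begin{equation}\label{lists}
\sum_{(\ell_1,\dots,\ell_t)\in\cL_i}w(\ell_1)\cdots w(\ell_t)
\ge e^{s_i(\overline s(\mu^i)-2\eps)}.
\end{equation}
By Lemma~\ref{cut}(b) we may also assume the following. Whenever a list in
$\cL_i$ appears in a tree $y$, the average of $f(y^v)$ over its vertices is
within $2\eps$ of $\ip f{\mu^i}$ for all $f\in F$.

For large $n\in\cN_B$ put $j_i=\lfloor(n-n_0)/(2s_i)\rfloor$ and
$n'=n-j_1s_1-j_2s_2$. Then $n_0\le n'\le n_0+s_1+s_2$, and $n'\equiv n$ modulo
$q_B$. By Lemma~\ref{sizes}(c) we can fix a full tree of size $n'$. Its
probability is at least some $\gamma>0$ independent of $n$. Mark in it one
vertex of each type in $B$. Choose a sequence of $j_1$ lists from $\cL_1$
followed by $j_2$ lists from $\cL_2$. Insert all their loops in this order, each
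directly above the marked vertex of its type.

The result is a possible tree in $\cT_B$ of size $n$. Different choices give
different trees. Indeed, reading downwards from the root, we know where each
chain of inserted loops begins, and the prescribed depth-first ranks locate the
successive holes. Since $j_is_i=n/2+O(1)$, for large $n$ the subtree measure of
the result lies in $O=O(\frac12(\mu^1+\mu^2),3\eps)$. By \eqref{lists},
$$P^B_n(O)\ge\gamma\prod_{i=1}^2e^{j_is_i(\overline s(\mu^i)-2\eps)}.$$
Every neighbourhood of $\frac12(\mu^1+\mu^2)$ contains $O$ for some $F$ and all
small $\eps$. Let $n\to\infty$ and then $\eps\downarrow0$.
\end{proof}

Taking $\mu^1=\mu^2$ shows that $\underline s=\overline s$. The function
$I_B=-\overline s$ is lower semicontinuous and midpoint convex, hence convex. It
is infinite outside the compact set $\cS_B$, so its level sets are compact. For
open $O$ and closed $\Gamma$ we have
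\begin{equation}\label{bounds}
\liminf_{n\to\infty,\ n\in\cN_B}\frac1n\log P_n^B(O)\ge-\inf_OI_B,\qquad
\limsup_{n\to\infty}\frac1n\log W_n^B(\Gamma)\le-\inf_\Gamma I_B.
\end{equation}
The first bound follows from the definition of $\underline s$. The second
follows by covering $\Gamma\cap\cS_B$ with finitely many neighbourhoods.

For local $f$ define the \emph{pressure}
$$\Lambda(f)=\limsup_{n\to\infty}\frac1n\log\sum_{x\in\cT_B,\ |x|=n}
w(x)\exp\Big(\sum_{v\in x}f(x^v)\Big).$$
We have $\Lambda(f)\le\|f\|$, and repeated insertion of one loop shows that
$\Lambda(f)>-\infty$. The exponent equals $n\ip f{T_x}$. As in Varadhan's lemma,
restricting the sum to a small neighbourhood of $\mu$, and conversely covering
$\cS_B$ by finitely many such neighbourhoods, gives
\begin{equation}\label{varadhan}
\Lambda(f)=\sup_\mu\{\ip f\mu-I_B(\mu)\}.
\end{equation}
Extend $I_B$ by $\infty$ to the locally convex space of finite signed measures,
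with the topology generated by the local functions. It remains convex with
compact level sets, so it equals its double Legendre transform
\cite[Lemma~4.5.8]{DZ}. Since $\Lambda(f+\theta)=\Lambda(f)+\theta$ for
constants $\theta$, we obtain for $\mu\in\cM(\bar\cX)$
\begin{equation}\label{dual}
I_B(\mu)=\sup_{f\text{ local}}\{\ip f\mu-\Lambda(f)\}
=\sup\{\ip f\mu:f\text{ local},\ \Lambda(f)<0\}.
\end{equation}

\subsection{Proof of the upper bound}\label{s-upper}

For $z\in\cX(k)$, let $\me[\,\cdot\mid\pi_kX=z]$ refer to the tree obtained by
growing independent Galton-Watson trees from the vertices in generation $k$ of
$z$. This makes sense for every $z$. For $g:\cX(k)\to[-\infty,\infty)$ put
$$U_kg(z)=\log\me\big[e^{g(\pi_kX)}\,\big|\,\pi_{k-1}X=z\big],\qquad
\bar g=g\circ\pi_k-(U_kg)\circ\pi_{k-1}.$$
The quantity $h_k(\mu)$ is a weighted sum of relative entropies on the countable
sets $\{y\in\cX(k):\pi_{k-1}y=z\}$. Jensen's inequality on each of these sets
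gives
\begin{equation}\label{entineq}
\ip{\bar g}\mu\le h_k(\mu)\quad\text{whenever both terms of $\bar g$ are
$\mu$-integrable.}
\end{equation}
For probability measures, $H(\alpha\,\|\,\alpha')$ is the supremum of
$\ip g\alpha-\log\ip{e^g}{\alpha'}$ over bounded $g$ \cite[Lemma~6.2.13]{DZ}. On
a countable set, dominated convergence allows us to take $g$ finitely supported.
Hence
\begin{equation}\label{entvar}
h_k(\mu)=\sup\{\ip{\bar g}\mu:\ g:\cX(k)\to\R\text{ finitely supported}\}.
\end{equation}

For $\mu\in\cS_B$ and $k\ge1$ define
$$J_k(\mu)=h_k(\mu)+\sum_{i=1}^{k-1}h_i(\partial\mu)+\sigma_B(d_\mu).$$
To bound probabilities from above we tilt the subtrees attached to large
vertices and the rest of the tree at the same time. Finitely supported test
functions ensure that the two tilts never act on the same family.

\begin{lemma}\label{upper}
For $\mu\in\cS_B$ and $k\ge1$ we have $I_B(\mu)\ge J_k(\mu)$.
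\end{lemma}

\begin{proof}
Fix $\lambda\in D_B$, extended by zero outside $B$, and finitely supported
functions $g_i:\cX(i)\to\R$ for $1\le i\le k$. Put
$\Theta=\exp(2\max_i\|g_i\|)\ge1$. Let $\Delta$ exceed the size of every tree in
the supports of the $g_i$, and call $v$ \emph{large} if $N(v)>\Delta$. Define
the local functions
$$\psi(x)=\lambda(x(\rho))+\sum_{i=1}^{k-1}\bar g_i(x),\qquad
f_\Delta(x)=\bar g_k(x)+\psi(x)-\one\{N\le\Delta\}\sum_{l=1}^N\psi(x^{v_l}).$$
When $f_\Delta$ is summed over the subtrees of a finite tree, the $\psi$ terms
cancel except at the root and at the children of large vertices. Writing $V^+$
for the set of these children, we get
\begin{equation}\label{tele}
\sum_vf_\Delta(x^v)=\psi(x)+\sum_v\bar g_k(x^v)
+\sum_{v\in V^+}\sum_{i=1}^{k-1}\bar g_i(x^v)
+\sum_{v\text{ large}}\lambda\cdot m(C(v)).
\end{equation}
To handle the last sum, put
$$\xi(v)=1+\one\{v\text{ large},\ X(v)\in B,\ C(v)\in B^*\}\,
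e^{\lambda\cdot m(C(v))}.$$
Since $\lambda\in D_B$, the mean of $\xi(v)$ given the type of $v$ is at most
$e^{\eta}$, where $\eta=\eta(\Delta)\to0$ as $\Delta\to\infty$.

Reveal $X$ one generation at a time. At step $j\ge0$ we know $\pi_jX$ and reveal
the offspring of generation $j$. Let $1\le i\le k$ and let $v$ be in generation
$j-i+1$. We assign to $v$ the \emph{factor} $\exp\bar g_i(X^v)$ at step $j$ if
$i=k$ or $v\in V^+$. This assignment is determined by $\pi_jX$. Given $\pi_jX$,
the factor has mean one, is at most $\Theta$, and depends only on the offspring
of the set $V_j(v)$ of vertices of $X^v$ in generation $j$ of $X$. It equals one
unless $\pi_{i-1}X^v\in\pi_{i-1}(\operatorname{supp}g_i)$. In the latter case we
call $v$ \emph{active}.

If $v$ is active, then by the choice of $\Delta$ no vertex of $X^v$ in a
generation before $j$ is large. Suppose that a strict descendant $u$ of $v$ were
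also active. Its index $i$ would be less than $k$, so its parent would be large.
This parent lies in $X^v$ and in a generation before $j$, a contradiction. Hence
the sets $V_j(v)$ of the active vertices are disjoint.

If $\Psi$ is the factor of an active vertex $v$, then $\xi\ge1$ and Bernoulli's
inequality give
$$\me\Big[\Psi\prod_{u\in V_j(v)}\xi(u)\,\Big|\,\pi_jX\Big]
\le1+\Theta\big(e^{\eta|V_j(v)|}-1\big)\le e^{\Theta\eta|V_j(v)|}.$$
Let $Y_j$ be the product of all factors at step $j$ and of
$\xi(u)e^{-\Theta\eta}$ over all $u$ in generation $j$. By disjointness and
conditional independence, $\me[Y_j\mid\pi_jX]\le1$. Therefore
$\me_a[Y_0\cdots Y_{n+k}]\le1$ for every $a$. On the event
$\{X\in\cT_B,\ |T|=n\}$, identity \eqref{tele} gives
$$\exp\Big(\sum_vf_\Delta(X^v)\Big)\le e^{\|\psi\|+\Theta\eta n}\,Y_0\cdots Y_{n+k}.$$
It follows that $\Lambda(f_\Delta)\le\Theta\eta$, and so
$I_B(\mu)\ge\ip{f_\Delta}\mu-\Theta\eta$ by \eqref{dual}.

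Now let $\Delta\to\infty$. Since $\ip N\mu\le1$, dominated convergence yields
$$I_B(\mu)\ge\ip{\bar g_k}\mu+\ip\psi{\partial\mu}
=\ip{\bar g_k}\mu+\sum_{i=1}^{k-1}\ip{\bar g_i}{\partial\mu}+\lambda\cdot d_\mu.$$
Take the supremum over $\lambda$ and the $g_i$, using \eqref{entvar}.
\end{proof}

\subsection{Proof of the lower bound}\label{s-lower}

By \eqref{dual} we do not have to construct a tree that approximates $\mu$. It
is enough to use the recursion satisfied by a convergent partition function.

\begin{lemma}\label{lower}
Let $\mu\in\cS_B$, and let $f$ be local of depth $k\ge1$ with $\Lambda(f)<0$.
Then $\ip f\mu\le J_k(\mu)$.
\end{lemma}

\begin{proof}
Put $G(x)=\exp\sum_vf(x^v)$ for $x\in\cT_B$, and $G(x)=0$ otherwise. For
$a\in B$ let $\lambda(a)=\log\me_aG(X)$. This is a real number, by
$\Lambda(f)<0$ and Lemma~\ref{sizes}(b). If $x(\rho)\in B$, then
\begin{equation}\label{rec}
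G(x)=e^{f(x)}\prod_{l=1}^NG(x^{v_l}).
\end{equation}
Taking expectations gives $\lambda(a)\ge\varphi^B_a(\lambda)-\|f\|$, so
$\lambda\in D_B$.

For $0\le i\le k$ and $z\in\cX(i)$ let $u_i(z)=\log\me[G(X)\mid\pi_iX=z]$. We
also regard $u_i$ as a function on $\bar\cX$. Then $U_iu_i=u_{i-1}$, and
$u_0=\lambda$ on $B$. Applying \eqref{rec} in the first $i$ generations shows
that
$$|u_i(z)|\le(\|f\|+\|\lambda\|)\,|z|\qquad\text{for }z\in\cX(i)\cap\cT_B.$$
By \eqref{mean}, each $u_i$ is integrable with respect to $\mu$, and hence with
respect to $S\mu$ and $\partial\mu$. As $f$ has depth $k$, \eqref{rec} and
conditional independence of the subtrees give
$u_k(x)=f(x)+\sum_lu_{k-1}(x^{v_l})$ whenever $x(\rho)\in B$. Therefore
\begin{align*}
\ip f\mu&=\ip{u_k}\mu-\ip{u_{k-1}}{S\mu}\\
&=\ip{u_k-u_{k-1}}\mu+\sum_{i=1}^{k-1}\ip{u_i-u_{i-1}}{\partial\mu}+\lambda\cdot d_\mu.
\end{align*}
By \eqref{entineq} and $\lambda\in D_B$, this is at most $J_k(\mu)$.
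\end{proof}

A local function of depth $k$ is also local of every larger depth. So
\eqref{dual} and Lemmas~\ref{upper} and~\ref{lower} give
\begin{equation}\label{limit}
I_B(\mu)=\sup_kJ_k(\mu)=\lim_{k\to\infty}J_k(\mu)\qquad\text{for }\mu\in\cS_B.
\end{equation}

The same recursion determines the pressure of a function of the root type.

\begin{lemma}\label{pressure}
For $f:\cX\to\R$, regarded as a local function of depth zero,
$$\Lambda(f)=\inf_{\lambda\in D_B}\max_{a\in B}
\{f(a)+\varphi^B_a(\lambda)-\lambda(a)\}.$$
In particular, $\inf I_B=-\Lambda(0)=\kappa_B<\infty$.
\end{lemma}

\begin{proof}
For $\theta\in\R$ define $G$ as above, with $f-\theta$ in place of $f$. If
$\theta>\Lambda(f)$, then $\lambda(a)=\log\me_aG(X)$ is finite on $B$, and
\eqref{rec} gives $f(a)+\varphi_a^B(\lambda)-\lambda(a)=\theta$ for all
$a\in B$. Conversely, suppose that the maximum is at most $\theta$ for some
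$\lambda$. Induction on $j\ge0$ using \eqref{rec} gives
$\me_a[G(X);\,X\text{ has height}<j]\le e^{\lambda(a)}$ for $a\in B$. Hence
$\me_aG(X)<\infty$ and $\Lambda(f)\le\theta$. The last assertion follows from
\eqref{varadhan}.
\end{proof}

\subsection{Proof of Theorems~\ref{process} and~\ref{reducible}}\label{s-process}

It remains to compute the limit in \eqref{limit}.

\begin{lemma}\label{ident}
$I_B=K_B$.
\end{lemma}

\begin{proof}
Both functions are infinite outside $\cS_B$, so let $\mu\in\cS_B$. We first show
that every finite measure $\alpha$ with $\ip N\alpha<\infty$ satisfies
\begin{equation}\label{shift}
h_k(S\alpha)\le h_{k+1}(\alpha)\qquad\text{for }k\ge1.
\end{equation}
For finitely supported $g$ on $\cX(k)$, put $g'(y)=\sum_lg(y^{v_l})$ on
$\cX(k+1)$. By independence, $U_{k+1}g'(z)=\sum_lU_kg(z^{v_l})$. Both functions
are bounded in absolute value by $N\|g\|$. So \eqref{entineq} applied to $g'$
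gives $\ip{\bar g}{S\alpha}\le h_{k+1}(\alpha)$, and \eqref{shift} follows from
\eqref{entvar}.

The measures $\partial\mu$ and $\prob_{d_\mu}$ have the same root type marginal.
The chain rule, and the monotone convergence of relative entropy along a
generating filtration, give
$$H(\partial\mu\,\|\,\prob_{d_\mu})=\sum_{i\ge1}h_i(\partial\mu).$$
If this sum is infinite, then $I_B(\mu)=\infty=K_B(\mu)$ by \eqref{limit}.
Suppose that it is finite. We must show that $h_k(\mu)\to h(\mu_\infty)$.

By \eqref{entvar}, $h_k$ is a supremum of integrals of local functions. It is
therefore countably subadditive and lower semicontinuous. From \eqref{riesz} and
\eqref{shift},
$$h_k(\mu)\le h_k(\mu_\infty)+\sum_{j\ge0}h_k(S^j\partial\mu)
\le h(\mu_\infty)+\sum_{i\ge k}h_i(\partial\mu),$$
and the last sum tends to zero. Conversely, for each fixed $k$,
$$\liminf_{j\to\infty}h_{k+j}(\mu)\ge\liminf_{j\to\infty}h_k(S^j\mu)\ge h_k(\mu_\infty).$$
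Taking the supremum over $k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reducible}]
Let $q$ be a common multiple of the numbers $q_B$ with $\cN_B$ infinite. The
assertion about $\cN_B$ follows from Lemma~\ref{sizes}(c). For large
$n\equiv r$, every possible tree of size $n$ has its range in $\cB_r$, and so
$$\max_{B\in\cB_r}P_n^B(\Gamma)\le\prob\{T_X\in\Gamma,\ |T|=n\}
\le\sum_{B\in\cB_r}W_n^B(\Gamma).$$
By \eqref{bounds} and Lemma~\ref{ident}, the middle term satisfies the large
deviation bounds with the function $\min_{B\in\cB_r}K_B$, which has compact
level sets. Taking $\Gamma=\cM(\bar\cX)$ and using Lemma~\ref{pressure} gives
\begin{equation}\label{decay}
\lim_{n\to\infty,\ n\equiv r}\frac1n\log\prob\{|T|=n\}=-\min_{B\in\cB_r}\kappa_B.
\end{equation}
Dividing by $\prob\{|T|=n\}$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{process}]
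A recurrent tree is tame, and all but finitely many of its possible trees have
range $\cX$. Hence $\cB_r=\{\cX\}$ for every relevant $r$. The rate function in
Theorem~\ref{reducible} is then $K_\cX-\kappa=K$ for each such $r$, so the
principle holds along $\cN$. The function $K$ is convex because $I_\cX$ is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
The first assertion is immediate. All exponential moments are finite exactly
when $D=\R^\cX$, and then $\sigma(d_\mu)=\infty$ unless $\partial\mu=0$.
Otherwise $D$ is a proper convex subset of $\R^\cX$, so
$\sup_{\lambda\in D}\lambda\cdot d<\infty$ for some $d\ne0$. Since
$D\supset(-\infty,0]^\cX$, we have $d\ge0$. Choose admissible trees $x_a$ with
root type $a$, and scale $d$ so that
$\mu=\sum_ad(a)\sum_{v\in x_a}\delta_{x_a^v}$ has mass one. Then
$\partial\mu=\sum_ad(a)\delta_{x_a}\ne0$ and $\mu_\infty=0$, while
$K(\mu)=-\sum_ad(a)\log w(x_a)+\sigma(d)-\kappa<\infty$.
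\end{proof}

\subsection{Proof of Theorems~\ref{pair} and~\ref{offspring}}\label{s-contract}

In this section the trees are recurrent and $B$ is the whole type space.

\begin{proof}[Proof of Theorem~\ref{offspring}]
The decay rate is given by \eqref{decay}. Identify $\cX(1)$ with
$\cX\times\cX^*$, so that $M_X=T_X\circ\pi_1^{-1}$. This is a continuous linear
image of $T_X$. By the contraction principle \cite[Theorem~4.2.1]{DZ}, $M_X$
satisfies a large deviation principle with the convex, good rate function
$\inf\{K(\mu):\mu\circ\pi_1^{-1}=\nu\}$. A subinvariant $\mu$ in this infimum
has $d_\mu=d_\nu$, so \eqref{limit} gives $K(\mu)\ge J_1(\mu)-\kappa=J(\nu)$.

Conversely, suppose that $J(\nu)<\infty$. Since $d_\nu\ge0$, the formula
$\Q'\{c\,|\,a\}=\nu(a,c)/\nu_1(a)$ defines an offspring kernel on the support of
$\nu_1$. Let $A'$ be its mean matrix, let $\prob'_\alpha$ be the corresponding
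tree measures, and put
$\chi(a)=H(\Q'\{\cdot\,|\,a\}\,\|\,\Q\{\cdot\,|\,a\})$. Then
$$S\prob'_\alpha=\prob'_{A'\alpha},\qquad
h_k(\prob'_\alpha)=\chi\cdot(A')^{k-1}\alpha,\qquad A'\nu_1=\nu_1-d_\nu.$$
Hence $\mu=\prob'_{\nu_1}$ is subinvariant, with $\mu\circ\pi_1^{-1}=\nu$ and
$\partial\mu=\prob'_{d_\nu}$. For every $k$,
$$J_k(\mu)=\chi\cdot\Big((A')^{k-1}\nu_1+\sum_{i=0}^{k-2}(A')^id_\nu\Big)+\sigma(d_\nu)
=\chi\cdot\nu_1+\sigma(d_\nu).$$
By \eqref{limit}, $K(\mu)=J(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pair}]
For any recurrent tree, contraction shows that the empirical type measure
$T_X\circ\pi_0^{-1}$ satisfies a large deviation principle with a convex, good
rate function $I^0$. By \eqref{varadhan}, the Legendre transform of $I^0$ is
$\Lambda(f)+\kappa$. Convex duality and Lemma~\ref{pressure} give a formula of
Donsker-Varadhan type,
\begin{equation}\label{DV}
I^0(\alpha)=\sup_{f\in\R^\cX}\{f\cdot\alpha-\Lambda(f)\}-\kappa
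=\sup_{\lambda\in D}\sum_a\alpha(a)\big(\lambda(a)-\varphi_a(\lambda)\big)-\kappa.
\end{equation}
Indeed, for fixed $\lambda$ the supremum over $f$ is attained at
$f(a)=\lambda(a)-\varphi_a(\lambda)$.

Now give each vertex of the tree-indexed chain the new type $(a,b)$, where $b$
is its own type and $a$ is the type of its parent. For a root of type $b$ use
any fixed $a$ with $Q\{b\,|\,a\}>0$. This defines an irreducible multitype
Galton-Watson tree on $\mathcal E=\{(a,b):Q\{b\,|\,a\}>0\}$. It is recurrent by
Lemma~\ref{suff}, since $p(0)>0$. Its empirical type measure differs from $L_X$
by $O(1/n)$, so the two satisfy the same large deviation principle. Its constant
$\kappa$ is the decay rate of $\prob\{|T|=n\}$, which equals $I_p(1)$ by
Theorem~\ref{offspring} for a single type.

Write $\lambda\in\R^{\mathcal E}$ as $\lambda(a,b)=\theta_a+\gamma(a,b)$, where
$\sum_bQ\{b\,|\,a\}e^{\gamma(a,b)}=1$ for all $a$. Then
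$\varphi_{(a,b)}(\lambda)=\varphi_p(\theta_b)$. For $\omega$ supported on
$\mathcal E$, formula \eqref{DV} becomes
$$I^0(\omega)=\sup_\gamma\sum_{a,b}\omega(a,b)\gamma(a,b)
+\sum_a\ \sup_{\theta:\,\varphi_p(\theta)<\infty}
\{\theta\omega_1(a)-\omega_2(a)\varphi_p(\theta)\}-I_p(1).$$
The first supremum is $H(\omega\,\|\,\omega_1\otimes Q)$. The supremum over
$\theta$ is $\omega_2(a)I_p(\omega_1(a)/\omega_2(a))$ if $\omega_2(a)>0$, and
$\omega_1(a)\log R$ otherwise. This is \eqref{Idef}. If $\omega$ is not
supported on $\mathcal E$, then both its rate and the right side of
\eqref{Idef} are infinite.
\end{proof}

\end{document}
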